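\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Bounding Arithmetical Rank]{Bounding the Arithmetical Rank of a Squarefree Monomial Ideal via Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\bh}{BigHeight}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Tor}{Tor}
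\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\begin{abstract}
We show that the depth of a decision tree for a variety bounds the number of equations needed to define it. We deduce that every squarefree monomial ideal in $n$ variables whose quotient has projective dimension $p$ is generated up to radical by $O(p^2\log^2 n)$ polynomials. We also bound the arithmetical rank of any clutter through its independent domination number, sharply so for edges of bounded size, and we obtain polylogarithmic bounds for lattice ideals and under Serre's conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $I$ be a squarefree monomial ideal in $S=K[x_1,\ldots,x_n]$. The \emph{arithmetical rank} $\ara(I)$ is the least number of polynomials generating $I$ up to radical, that is, the least number of equations defining the subspace arrangement $V(I)$. By a theorem of Lyubeznik \cite{Ly1}, the projective dimension of $S/I$ equals the cohomological dimension of $I$, and so
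\begin{equation}\label{chain}
\bh(I)\le \pd(S/I)=\cd(I)\le \ara(I).
\end{equation}
The left end of this chain is combinatorial: if $I=I(\C)$ is the ideal of a clutter $\C$, it equals $n-i(\C)$, where $i(\C)$ is the independent domination number. The middle term can depend on $K$, and the last inequality can be strict \cite{Yan}. Our aim is to bound the right end in terms of each of the others.

Write $c=\bh(I)$. Faltings \cite{Fa} proved that $\cd(I)\le n-\lfloor (n-1)/c\rfloor$, and Dao and Schweig \cite{DS} proved that $\pd(S/I(\C))\le n-\epsilon(\C)$, where $\epsilon(\C)$ is the edgewise domination number. Dao, Huneke and Schweig \cite{DHS} found that $\pd(S/I)=O(\log n)$ when $c=2$ and $S/I$ satisfies Serre's condition $(S_2)$; Dao and Vu \cite{DV} gave a linear bound under $(S_2)$ in every height. For the arithmetical rank, Lyubeznik \cite{Ly2} obtained Faltings' bound after localizing at the origin, with $K$ infinite. The other general tools we know are the Schmitt--Vogel lemma \cite{SV} and its refinements, such as Kimura's bound by the length of a Lyubeznik resolution \cite{Ki1}. Exact values are known for particular families, including Cohen--Macaulay ideals of height two \cite{Ki2} and edge ideals of forests \cite{KT}. We know of no earlier result showing that $o(n)$ equations suffice when the projective dimension is bounded, even for Cohen--Macaulay ideals of height three.

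Our two main results impose no condition on the ideal.\\

\noindent\textbf{Theorem \ref{main}.} \emph{If $\C$ has $n$ vertices and $m\ge 2$ edges, and $c=n-i(\C)$, then}
\[
\ara(I(\C))\le 1+\lceil c\ln m\rceil\,\lceil \log_2(n+1)\rceil .
\]

\noindent\textbf{Theorem \ref{pdthm}.} \emph{If $I$ is a squarefree monomial ideal and $p=\pd(S/I)$, then}
\[
p\le \ara(I)\le 1+\lceil p^2\ln n\rceil\,\lceil \log_2(n+1)\rceil .
\]

Thus a Cohen--Macaulay coordinate arrangement of codimension $c$ is defined by $O(c^2\log^2n)$ equations. If the generators have degree at most $d$, we also prove the sharp bound $\ara(I)\le d(c-1)+1$. For graphs this says that the arithmetical rank is always less than twice the big height; compare \cite{BMa}, where the difference is bounded for cactus graphs by the number of cycles.

These results rest on an inequality valid for every ideal of every Noetherian ring (Lemma \ref{branch}). If $r$ equations suffice on a hypersurface and $r$ equations suffice off it, then $r+1$ suffice everywhere. The determinant in its proof comes from work of Barile \cite{Ba} and of Barile and Terai \cite[Theorem 1]{BT}, who used it to attach a cone to a face of a simplicial complex. What we add is that it applies to any ideal and any hypersurface, so that it can be iterated along a decision tree. The trees we use are familiar in complexity theory. One combines the greedy covering argument \cite{Lo} with binary search, in the manner of \cite{LS,KLMY}, and the other is the standard bound on depth by certificate sizes \cite{BW}.

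Section \ref{secpre} contains the preliminaries and the basic inequality. The bounds for clutters are proved in Section \ref{secclut}. In Section \ref{seclat} we leave the monomial setting and show that a lattice ideal of height $c$ needs only $O(c^2\log^2n)$ equations. Section \ref{secfalt} proves Theorem \ref{pdthm} and determines which Serre conditions turn Faltings' linear bound into a polylogarithmic one for the arithmetical rank. Section \ref{sechom} gives homological consequences.

\section{Preliminaries}\label{secpre}

All rings are commutative and Noetherian. For an ideal $I$ of a ring $R$, let $\ara(I)$ be the least $r$ such that $\sqrt I=\sqrt{(f_1,\ldots,f_r)}$ for some $f_i\in R$. So the zero ideal has arithmetical rank $0$, and the unit ideal has arithmetical rank at most $1$.

\begin{observation}\label{basic}
We have $\ara(I+J)\le\ara(I)+\ara(J)$, and $\ara(IR')\le\ara(I)$ for any ring map $R\to R'$.
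\end{observation}

A \emph{clutter} $\C$ on $[n]=\{1,\ldots,n\}$ is a nonempty family of nonempty, pairwise incomparable subsets of $[n]$, called \emph{edges}. Its ideal $I(\C)$ is generated by the monomials $x^e=\prod_{v\in e}x_v$, where $e$ is an edge. A \emph{cover} is a set of vertices meeting every edge, and the complement of a cover is \emph{independent}. A prime contains $I(\C)$ if and only if it contains $(x_v:v\in Q)$ for some minimal cover $Q$. Let $i(\C)$ be the least size of a maximal independent set. Then $n-i(\C)$ is the largest size of a minimal cover, which is $\bh(I(\C))$. Throughout, we put
\[
\lambda=\lceil\log_2(n+1)\rceil .
\]

The next lemma takes the place of the short exact sequence used to bound projective dimension in \cite{DS}. It is easy to bound $\ara(I)$ by the \emph{sum} of the two ranks on the right, but that estimate would grow exponentially under iteration.

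\begin{lemma}\label{branch}
For any ideal $I$ of a ring $R$ and any $y\in R$,
\[
\ara(I)\le 1+\max\{\ara(I\cdot R/(y)),\ \ara(IR_y)\}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the maximum. If $r=0$, then every prime contains $I$ and $\ara(I)=0$, so assume $r\ge1$. After taking powers, lifting, and clearing denominators, we may choose $f_1,\ldots,f_r,g_1,\ldots,g_r\in I$ with
\[
I\subseteq\sqrt{(f_1,\ldots,f_r,y)}\qquad\text{and}\qquad IR_y\subseteq\sqrt{(g_1,\ldots,g_r)R_y}.
\]
By the second inclusion, after replacing the $f_i$ by powers, there are $N\ge0$ and $a_{ij}\in R$ with $y^Nf_i=\sum_j a_{ij}g_j$ for all $i$. Let $M$ be the $r\times r$ matrix with entries $f_ia_{ij}+\delta_{ij}y^{N+1}$, and set
\[
h_0=\det M-y^{(N+1)r},\qquad h_i=f_i^2+yg_i\quad(1\le i\le r).
\]
Since $M$ is congruent to $y^{N+1}$ times the identity modulo $I$, all of $h_0,\ldots,h_r$ lie in $I$. Moreover,
\begin{equation}\label{system}
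\sum_j M_{ij}g_j=y^Nh_i\qquad(1\le i\le r).
\end{equation}

Let $\pp$ be a prime containing $h_0,\ldots,h_r$. If $y\in\pp$, then every $f_i$ is in $\pp$, and so $I\subseteq\pp$. If $y\notin\pp$, then $\det M\notin\pp$, because $h_0\in\pp$. Multiplying \eqref{system} by the adjugate of $M$ shows that every $g_j$ is in $\pp$. Hence $IR_y\subseteq\pp R_y$, and again $I\subseteq\pp$. Thus $h_0,\ldots,h_r$ generate $I$ up to radical.
\end{proof}

\begin{definition}
A \emph{decision tree} over $R$ is a finite rooted binary tree in which each node $t$ carries a ring $R_t$, as follows. The root carries $R$. Each internal node $t$ \emph{tests} an element $y\in R_t$, and its two children carry $R_t/(y)$ and $(R_t)_y$. The \emph{depth} of a node is its distance from the root.
\end{definition}

An element that is zero, or a unit, at some node remains so at all its descendants. We will need the following form of binary search.

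\begin{lemma}\label{search}
Let $y_1,\ldots,y_s\in R$ with $s\le n$. There is a decision tree with all leaves of depth at most $\lambda$ such that, at each leaf, either some $y_j$ is zero or all the $y_j$ are units.
\end{lemma}

\begin{proof}
Put $p_j=y_1\cdots y_j$, with $p_0=1$. At each node we keep integers $0\le a<b\le s+1$ such that $p_a$ is a unit, and such that $p_b=0$ unless $b=s+1$. Start with $(a,b)=(0,s+1)$. While $b-a>1$, test $p_j$ for $j=\lfloor (a+b)/2\rfloor$, and pass to $(a,j)$ in the quotient and to $(j,b)$ in the localization. After at most $\lceil\log_2(s+1)\rceil$ tests we have $b=a+1$. If $a=s$, all the $y_j$ are units. Otherwise $y_b=p_a^{-1}p_b=0$.
\end{proof}

We call this tree a \emph{search} among $y_1,\ldots,y_s$.

\section{Domination and Decision Trees}\label{secclut}

In the two theorems of this section, $K$ may be any coefficient ring, for instance $\Z$. The main one is the following.

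\begin{theorem}\label{main}
If $\C$ has $n$ vertices and $m\ge2$ edges, and $c=n-i(\C)$, then
\[
\ara(I(\C))\le 1+\lceil c\ln m\rceil\,\lambda .
\]
\end{theorem}

We first iterate Lemma \ref{branch}.

\begin{lemma}\label{tree}
For any ideal $I$ of $R$ and any decision tree over $R$,
\[
\ara(I)\le\max_{t}\,\{\operatorname{depth}(t)+\ara(IR_t)\},
\]
where $t$ ranges over the leaves.
\end{lemma}

\begin{proof}
We induct on the number of nodes, the case of one node being trivial. If the root tests $y$, then the two subtrees below it are decision trees over $R/(y)$ and $R_y$, in which the depths are smaller by one. Apply the induction hypothesis to both, and then Lemma \ref{branch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $I=I(\C)$. We build a decision tree over $S$ in rounds. At the start of each round we are at a node $t$ and have a set $\sigma\subseteq[n]$ with $x_v=0$ in $R_t$ for all $v\in\sigma$. Initially $\sigma=\emptyset$. Call an edge \emph{live} if it is disjoint from $\sigma$, and let $m_\sigma$ be the number of live edges.

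If $m_\sigma=0$, then $IR_t=0$ and we stop. Otherwise, let $A$ be the set of vertices lying in at least $m_\sigma/c$ live edges. A minimal cover has at most $c$ vertices and meets every live edge, so \emph{every minimal cover meets $A$}. Attach at $t$ a search among the $x_v$ with $v\in A$, and let $t'$ be one of its leaves.

Suppose all these variables are units in $R_{t'}$. A prime of $R_{t'}$ containing $IR_{t'}$ would contain all the variables of some minimal cover, and hence a unit. So $IR_{t'}$ is the unit ideal, and we stop. Otherwise $x_v=0$ in $R_{t'}$ for some $v\in A$, and we start a new round at $t'$ with the set $\sigma\cup\{v\}$. By the choice of $A$,
\[
m_{\sigma\cup\{v\}}\le(1-1/c)\,m_\sigma<e^{-1/c}\,m_\sigma .
\]

Therefore each branch stops after at most $\lceil c\ln m\rceil$ rounds. Each round adds at most $\lambda$ to the depth, and at every leaf the extension of $I$ is zero or the unit ideal. Lemma \ref{tree} gives the bound.
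\end{proof}

When the edges are small, a different tree removes the dependence on $m$ and $n$.

\begin{theorem}\label{degree}
If every edge of $\C$ has at most $d$ vertices, and $c=n-i(\C)$, then
\[
\ara(I(\C))\le d(c-1)+1 .
\]
\end{theorem}

\begin{proof}
We induct on $c$. If $c=1$, then $\C$ has a single edge and the claim is clear. Let $c\ge2$, fix an edge $e$, and test the variables of $e$ one after another. At a leaf $t$, the variables in some subset $Z\subseteq e$ are zero and those in $e\setminus Z$ are units. Hence $I(\C)R_t=JR_t$, where $J\subseteq S$ is generated by the monomials $x^{f\setminus e}$, for the edges $f$ disjoint from $Z$. By Lemma \ref{tree} and Observation \ref{basic}, it is enough to show that $\ara(J)\le d(c-2)+1$.

This is clear if $J$ is zero or the unit ideal. Otherwise $J=I(\C')$ for a clutter $\C'$ whose edges avoid $e$ and have at most $d$ vertices. Let $Q'$ be a minimal cover of $\C'$. Then $Q'\cup Z$ covers $\C$, and so contains a minimal cover $Q$ of $\C$. Each edge $f$ of $\C$ disjoint from $Z$ meets $Q$ in a vertex of $Q'$. Thus $Q\cap Q'$ covers $\C'$, and minimality gives $Q'\subseteq Q$. Since $Q$ meets $e$ and $Q'$ does not, $|Q'|\le c-1$. The induction hypothesis now applies to $\C'$.
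\end{proof}

\begin{remark}
Let $K$ be a field and let $I=P_1\cdots P_d$, where the $P_j$ are generated by disjoint sets of $c\ge2$ variables. Then $I$ has $m=c^d$ generators, and the tensor product of the minimal resolutions of the $P_j$ gives
\[
\pd(S/I)=d(c-1)+1=1+(c-1)\log_c m .
\]
By \eqref{chain}, Theorem \ref{degree} is sharp for all $c$ and $d$. The same examples show that Theorem \ref{main} cannot be improved by more than a factor $O(\log c\,\log n)$.
\end{remark}

\section{Lattice Ideals}\label{seclat}

Lemma \ref{tree} is not confined to monomial ideals. From now on $K$ is again a field. For a lattice $\LL\subseteq\Z^n$, write each $u\in\LL$ as $u^+-u^-$, where $u^+$ and $u^-$ are nonnegative and have disjoint supports. The \emph{lattice ideal}
\[
I_\LL=(x^{u^+}-x^{u^-}:u\in\LL)
\]
has height equal to the rank of $\LL$. The ideals of affine toric varieties are of this form. The general bound of \cite{EE} gives $\ara(I_\LL)\le n$, and we know of no better one that applies to all lattices of a given rank.

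\begin{theorem}\label{lattice}
If $\LL\subseteq\Z^n$ has rank $c\ge1$ and $n\ge2$, then
\[
\ara(I_\LL)\le c+1+(c+\lceil c^2\ln n\rceil)\,\lambda .
\]
\end{theorem}

\begin{proof}
For $\sigma\subseteq[n]$, let $\LL_\sigma$ be the lattice of all $u\in\LL$ that vanish on $\sigma$, and let $T_\sigma$ be the union of the supports of its elements. Starting from $\sigma=\emptyset$, search among the $x_i$ with $i\in T_\sigma$. If some $x_i$ becomes zero, add $i$ to $\sigma$ and repeat; this lowers the rank of $\LL_\sigma$. Stop when all the variables in $T_\sigma$ are units, or when $T_\sigma$ is empty. Each branch uses at most $c$ searches. So every leaf $t$ has depth at most $c\lambda$, and comes with a set $\sigma$ such that $x_i=0$ for $i\in\sigma$ and $x_i$ is a unit for $i\in T_\sigma$.

We now describe $I_\LL R_t$. If $u\in\LL_\sigma$, its binomial is a unit times $x^u-1$. These elements generate the same ideal $B$ as those coming from a basis of $\LL_\sigma$, so $\ara(B)\le c$. If $u$ has both a positive and a negative coordinate in $\sigma$, its binomial is zero. Up to sign, every other $u$ lies in
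\[
\LL^+=\{u\in\LL: u_j\ge0\text{ for all }j\in\sigma,\text{ and }u_j>0\text{ for some }j\in\sigma\},
\]
and then its binomial is $-x^{u^-}$. Hence $I_\LL R_t$ has the same radical as $B+JR_t$, where
\[
J=(x^{\supp(u^-)}:u\in\LL^+)\subseteq S .
\]
By Lemma \ref{tree} and Observation \ref{basic}, it remains to prove that $\ara(J)\le1+\lceil c^2\ln n\rceil\lambda$. We may assume that $J$ is not principal, so that $J=I(\C)$ for a clutter $\C$ with $m\ge2$ edges.

First, $m\le n^c$. Recall that a \emph{circuit} is a nonzero element of $\LL$ of minimal support. Every $u\in\LL^+$ is a positive rational combination of circuits $w$ with $\supp(w^+)\subseteq\supp(u^+)$ and $\supp(w^-)\subseteq\supp(u^-)$; see \cite[Lemma 4.10]{St}. One of these circuits is nonzero on $\sigma$, and so lies in $\LL^+$. Thus each edge of $\C$ is $\supp(w^-)$ for a circuit $w$. The line spanned by a circuit is cut out in $\LL\otimes\mathbb{Q}$ by $c-1$ of the coordinates, and therefore $m\le2\binom{n}{c-1}\le n^c$.

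Second, minimal covers of $\C$ have at most $c$ vertices. Consider the rational polyhedra
\[
P_i=\Big\{u\in\LL\otimes\mathbb{R}:\ u_j\ge0\text{ for }j\in\sigma,\ \ \sum_{j\in\sigma}u_j=1,\ \ u_i\ge0\Big\}.
\]
A nonempty set $Q$ is a cover if and only if no $u\in\LL^+$ is nonnegative on $Q$. Since a nonempty rational polyhedron has a rational point, this says that $\bigcap_{i\in Q}P_i=\emptyset$. The $P_i$ lie in an affine space of dimension $c-1$, so by Helly's theorem each cover contains a cover of size at most $c$.

Theorem \ref{main} now gives the required bound on $\ara(J)$.
\end{proof}

\section{Faltings' Bound and Projective Dimension}\label{secfalt}

For fixed $c\ge2$, Faltings' bound is linear in $n$, while that of Theorem \ref{main} is $O(\log^2n)$ whenever $m$ is polynomial in $n$. We give two homological conditions that force the latter. Both use the Alexander dual
\[
I(\C)^\vee=\bigcap_{e}\,(x_v:v\in e),
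\]
where $e$ ranges over the edges, and Terai's formula $\reg(I^\vee)=\pd(S/I)$ \cite{Te}. The first is a standard estimate of the kind found in \cite{BMu}, and we include a proof.

\begin{proposition}\label{count}
If $\C$ has $m$ edges and $p=\pd(S/I(\C))$, then $m\le n^p$.
\end{proposition}

\begin{proof}
We may assume that $K$ is algebraically closed and that $m\ge2$, so that no edge equals $[n]$. Put $R=S/I(\C)^\vee$. Then $\reg R=p-1$, and $\Proj R$ has one linear component of dimension $n-|e|-1$ for each edge $e$. Fix $1\le j\le n$, and let $m_j$ be the number of components of dimension $j-1$.

Let $R'$ be the quotient of $R$ by $j-1$ general linear forms, and let $X=\Proj R'$. General linear forms are filter-regular, so $\reg R'\le p-1$ \cite[Proposition 20.20]{Ei}. The linear space they define meets each component of dimension $j-1$ in a single point, which lies on no other component. So $X$ has at least $m_j$ isolated points, and $h^0(X,\mathcal O_X(p-1))\ge m_j$. On the other hand, the regularity bound gives $H^1_{\mathfrak m}(R')_{p-1}=0$, where $\mathfrak m=(x_1,\ldots,x_n)$. Hence $R'_{p-1}$ maps onto $H^0(X,\mathcal O_X(p-1))$, and
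\[
m_j\le\dim_K R'_{p-1}\le n^{p-1}.
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{theorem}\label{pdthm}
If $I$ is a squarefree monomial ideal and $p=\pd(S/I)$, then
\[
p\le\ara(I)\le1+\lceil p^2\ln n\rceil\,\lambda .
\]
In particular, if $S/I$ is Cohen--Macaulay of codimension $c$, then $\ara(I)=O(c^2\log^2n)$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{chain}, and the upper bound is clear for principal ideals. Otherwise apply Theorem \ref{main}, noting that $c\le p$ by \eqref{chain} and that $\ln m\le p\ln n$ by Proposition \ref{count}.
\end{proof}

The Cohen--Macaulay hypothesis can be weakened considerably. A \emph{minor} of a clutter is obtained by repeatedly setting a variable equal to $0$ or $1$ in its ideal, and discarding isolated vertices. We use the following theorem of Yolov.

\begin{theorem}[{\cite{Yo}}]\label{yolov}
Let $\HH$ be a clutter with $N$ edges, the largest of which has size $r\ge2$. If no minor of $\HH$ consists of $k+1$ disjoint edges of size two, then the number of minimal covers of $\HH$ is at most
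\[
\sum_{j=0}^{k(2r-3)2^{r-2}}\binom{N}{j}\binom{r}{2}^j .
\]
\end{theorem}

\begin{theorem}\label{serre}
Fix $c\ge2$.
\begin{enumerate}
\item If $I$ is a squarefree monomial ideal of height $c$ and $S/I$ satisfies $(S_c)$, then $\ara(I)=O(\log^2n)$, with a constant depending only on $c$.
\item For every even $n\ge2c$ there is an unmixed squarefree monomial ideal $I$ of height $c$ such that $S/I$ satisfies $(S_{c-1})$ and $\ara(I)\ge n/2+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a monomial ideal $J$, let $t_i(J)$ be the largest degree in which $\Tor_i^S(S/J,K)$ is nonzero. By \cite[Corollary 3.7]{Ya}, for $r\ge2$ and $I$ of height $c$, the ring $S/I$ satisfies $(S_r)$ if and only if $I^\vee$ is generated in degree $c$ and $t_i(I^\vee)\le c+i-1$ for all $i\le r$.

(1) Write $I=I(\C)$ and $I^\vee=I(\HH)$. Then $\HH$ has at most $n^c$ edges, all of size $c$, and its minimal covers are the edges of $\C$. We have $t_c(I^\vee)\le2c-1$.

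The numbers $t_i$ do not increase on passing to minors. Indeed, setting $x_v=0$ keeps exactly those multigraded Betti numbers whose degrees do not involve $x_v$. Setting $x_v=1$ in a multigraded free resolution gives a free resolution, with $x_v$ removed from all the shifts. The ideal of $c$ disjoint edges of size two is a complete intersection of quadrics and has $t_c=2c$, so this clutter is not a minor of $\HH$. Theorem \ref{yolov}, with $r=c$ and $k=c-1$, bounds the number of edges of $\C$ by a polynomial in $n$ that depends only on $c$. Since $\bh(I)=c$, Theorem \ref{main} gives the claim.

(2) Let $n=2s$ and $J=(x_1x_2,\ldots,x_{2s-1}x_{2s})$. Let $J'$ be generated by the squarefree monomials of degree $c$ in $J$, and put $I=(J')^\vee$, which is unmixed of height $c$. The module $J/J'$ is filtered by modules $K[x_v:v\in F](-|F|)$ with $|F|\le c-1$, so its regularity is at most $c-1$. Therefore
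\[
\Tor_i^S(J',K)_j\cong\Tor_i^S(J,K)_j\qquad\text{whenever }j-i\ge c+1 .
\]
The right side is nonzero exactly when $j=2i+2$ and $0\le i\le s-1$. It follows that $\Tor_i^S(J',K)$ lies in degree $c+i$ for $i\le c-2$, and that $\reg J'=s+1$. So $S/I$ satisfies $(S_{c-1})$, which is automatic when $c=2$, and $\ara(I)\ge\pd(S/I)=s+1$.
\end{proof}

For $c=2$, Theorem \ref{yolov} gives $m\le n^2$, and so $\ara(I)\le1+\lceil4\ln n\rceil\lambda$. At the cost of one factor of $\log n$, this extends the theorem of Dao, Huneke and Schweig \cite{DHS} from cohomological dimension to the number of defining equations.

\section{Homological Consequences}\label{sechom}

Theorem \ref{main} holds over $\Z$, and neither $c$ nor $m$ depends on the field. So a small projective dimension over a single field controls what happens over every ring. Let $\Delta_\C$ denote the simplicial complex of independent sets of $\C$.

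\begin{corollary}
Let $p$ be the projective dimension of $S/I(\C)$ over some field, and put $b=1+\lceil p^2\ln n\rceil\lambda$.
\begin{enumerate}
\item For any ring $R$ and any $y_1,\ldots,y_n\in R$, the ideal $J$ generated by the products $\prod_{v\in e}y_v$, over the edges $e$ of $\C$, has $\ara(J)\le b$. Hence $H^j_J(M)=0$ for all $j>b$ and all $R$-modules $M$.
\item The projective dimension of $S/I(\C)$ over every field is at most $b$.
\item $\tilde H_j(\Delta_\C;\Z)=0$ for all $j<n-b-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The estimates $c\le p$ and $m\le n^p$, with Theorem \ref{main} over $\Z$, show that the ideal of $\C$ in $\Z[x_1,\ldots,x_n]$ has arithmetical rank at most $b$. Substituting $y_v$ for $x_v$ gives (1), and (2) follows from (1) and \eqref{chain}. By Hochster's formula and (2), the groups in (3) vanish with coefficients in any field. They therefore vanish over $\Z$.
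\end{proof}

\begin{remark}
We do not know whether the dependence on $n$ in Theorem \ref{pdthm} is necessary, that is, whether the arithmetical rank of a squarefree monomial ideal is bounded by a function of its projective dimension alone. Theorem \ref{degree} shows that it is when the degrees of the generators are bounded.
\end{remark}

\end{document}
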